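\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\Sp{\mathbb{S}}
\newcommand\cS{\mathcal{S}}
\newcommand\cM{\mathcal{M}}
\newcommand\cG{\mathcal{G}}
\newcommand\cN{\mathcal{N}}
\newcommand\Tr{{\rm Tr}\,}
\newcommand\Id{{\rm Id}}
\newcommand\dv{{\rm div}\,}
\newcommand\mCL{\mu_{\rm CL}}
\newcommand\ACL{A_{\rm CL}}
\newcommand\kH{\kappa_{\rm H}}

\begin{document}

\title{Embedded corrector problems and the shear modulus\\ of Hashin's assemblages}
\author{Claude}
\date{Autonomous unpublished manuscript}
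\maketitle

\begin{abstract}
Hashin's assemblages are the elastic composites obtained by filling space with rescaled copies of one coated ball. Their bulk modulus has been known since 1962. For their shear modulus, only bounds and estimates are available, and it is a long-standing question whether the generalized self-consistent estimate of Christensen and Lo is exact. We answer this question in dimensions two and three, for every volume fraction and all isotropic phases with distinct shear moduli. The shear modulus depends on the packing, and the Christensen--Lo value is an optimal bound for it: an upper bound if the cores are stiffer in shear than the coatings, and a lower bound otherwise. The bound requires no isotropy of the packing. The proof is based on the embedded corrector problem for a single coated ball, to which we attach one self-consistent modulus for each degree of spherical harmonics.
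\end{abstract}

\section{Introduction}

Let $d\in\{2,3\}$ and let $B$ be the unit ball of $\R^d$. We fill a concentric core, of volume fraction $\theta\in(0,1)$, with an isotropic elastic material of bulk and shear moduli $\kappa_c,\mu_c>0$. We fill the remaining shell with a second isotropic material, of moduli $\kappa_m,\mu_m>0$. An \emph{assemblage} is a tensor field $\A$ obtained by covering space, up to a negligible set, with disjoint rescaled copies of this coated ball. We are interested in the tensor $A^\star$ which governs the limit $\varepsilon\to0$ of
$$
-\dv\big(\A(\cdot/\varepsilon)\,e(u^\varepsilon)\big)=f,\qquad e(u)=\tfrac12\big(\nabla u+(\nabla u)^T\big).
$$
We assume that $\mu_c\ne\mu_m$, since otherwise the effective shear modulus is their common value.

This model was introduced by Hashin~\cite{Hashin62} for $d=3$, and by Hashin and Rosen~\cite{HR} for $d=2$, where it describes the transverse response of fibre composites. Its bulk modulus has an explicit value $\kH$ which does not depend on the packing. The reason is that a coated ball, embedded in a medium of bulk modulus $\kH$, does not disturb a hydrostatic strain. This is how the Hashin--Shtrikman bounds on the bulk modulus were shown to be optimal~\cite{HS}.

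Under shear, the coated ball does disturb the exterior field, and the articles~\cite{Hashin62,HR} only provide bounds, which do not coincide. Tighter bounds for isotropic packings were derived from the Hashin--Shtrikman principle by Herv\'e, Stolz and Zaoui~\cite{HSZ} (see also~\cite{BSZ}). In applications, one commonly uses the value $\mCL$ given by the three-phase, or generalized self-consistent, model of Christensen and Lo~\cite{CL} (see also Smith~\cite{Smith}), in which one coated ball is embedded in the unknown effective medium. To our knowledge, it has remained open whether the shear modulus of an isotropic assemblage is determined by $\theta$ and the phases, and how it is related to $\mCL$. We refer to~\cite{Christensen,Hashin83} and~\cite[Chapter~7]{Milton} for background.

In this article, we show that every assemblage, isotropic or not, satisfies
$$
\sigma\cdot A^\star\sigma\le2\mCL|\sigma|^2\quad\text{if }\mu_c>\mu_m,\qquad\qquad
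\sigma\cdot A^\star\sigma\ge2\mCL|\sigma|^2\quad\text{if }\mu_c<\mu_m,
$$
for all trace-free symmetric matrices $\sigma$. We also show that the shear moduli of statistically isotropic assemblages are dense in an interval of positive length, one endpoint of which is $\mCL$. The above bounds thus cannot be improved, and no formula involving only $\theta$ and the phases can give the shear modulus. We do not determine the other endpoint, nor do we decide whether $\mCL$ is reached by a single assemblage or only in the limit.

Our starting point is the work of Ehrlacher, Legoll, Stamm and Xiang~\cite{ELSX}, which extends~\cite{CELSX} to elasticity. These authors recover a homogenized tensor by embedding a heterogeneous ball in an infinite medium and tuning the exterior tensor, and they handle isotropic media with vector spherical harmonics. In their setting, the ball contains more and more microstructure. Here it contains a single inclusion, and we tune the exterior shear modulus separately for each degree $l\ge2$. This yields a sequence of self-consistent moduli $\mu^{(l)}$, the first of which is $\mCL$. The interactions between the balls of an arbitrary packing are controlled by the extreme values of this sequence, and we prove that $\mu^{(2)}$ is always one of them.

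Three classical ideas are also used. The first is the translation of the energy by a null Lagrangian, due to Murat and Tartar and to Lurie and Cherkaev (see~\cite{Tartar} and~\cite[Chapter~24]{Milton}). The second is a contraction argument in the spirit of Cordes~\cite{Cordes}. The third is the realization of self-consistent schemes by iterated dilute insertions, due to Milton~\cite{Milton85} and Avellaneda~\cite{Avellaneda}. In view of these last two works, it is to be expected that $\mCL$ can be approached. The main novelty is that it can never be crossed.

\medskip

We proceed as follows. Section~\ref{sec:pre} contains the facts from homogenization theory that we need. In Section~\ref{sec:emb}, we study the embedded corrector problem for a coated ball and compare the moduli $\mu^{(l)}$ (Proposition~\ref{prop:order}). Our two main results are stated and proved in Section~\ref{sec:main}: Proposition~\ref{prop:bound} is the bound, and Proposition~\ref{prop:range} gives its optimality and the dependence on the packing. Some elementary inequalities are checked in Appendix~\ref{sec:app}.

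\section{Theoretical preliminaries}\label{sec:pre}

We denote by $\cS$ the space of symmetric $d\times d$ matrices, by $\cS_0$ the subspace of trace-free ones, by $B_r$ the ball of radius $r$ centered at the origin and by $\Sp$ the unit sphere. We set $Q=(-1/2,1/2)^d$. Elasticity tensors are symmetric endomorphisms of $\cS$, ordered as quadratic forms. All our fields take their values in a set $\cM=\{A:\ c_0\le A\le c_0^{-1}\}$, for some fixed $c_0>0$. The isotropic tensors are
$$
A^{\kappa,\mu}\sigma=\kappa\,(\Tr\sigma)\,\Id+2\mu\,{\rm dev}\,\sigma,\qquad {\rm dev}\,\sigma=\sigma-\frac{\Tr\sigma}{d}\,\Id .
$$
For $\A\in L^\infty(Q,\cM)$, the periodic homogenized tensor $H(\A)$ is defined by
\begin{equation}\label{eq:cell}
\sigma\cdot H(\A)\sigma=\min\Big\{\int_Qe(u)\cdot\A e(u),\quad u-\sigma x\in H^1_{\rm per}(Q)^d\Big\}.
\end{equation}

\subsection{Classical homogenization results}

The following properties of G-convergence are standard (see~\cite[Chapter~1]{Allaire} and~\cite[Chapter~12]{JKO}).

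\begin{theorem}\label{th:hom}
\begin{itemize}
\item[(i)] G-convergence is induced by a metric for which $L^\infty(Q,\cM)$ is compact. It is local: given open subsets which cover $Q$ up to a null set, a sequence G-converges in $Q$ if and only if it does so in each of them.
\item[(ii)] If $\A$ is $\Z^d$-periodic, then $\A(\cdot/\varepsilon)$ G-converges to $H(\A)$. If $\A$ is stationary and ergodic, then $\A(\cdot/\varepsilon)$ almost surely G-converges to a constant tensor. This tensor lies between the harmonic and arithmetic means of $\A$, and is isotropic if the law of $\A$ is $O(d)$-invariant.
\item[(iii)] If $\A^N$ G-converges to $\A$ in $Q$, then $H(\A^N)\to H(\A)$. If $\A^N$ and $\A$ are stationary and ergodic, and $\A^N$ almost surely G-converges to $\A$ in every cube, then their homogenized tensors converge as well.
\end{itemize}
\end{theorem}

For the last assertion, recall that the homogenized energy is the infimum, over cubes, of the expected mean energy under affine boundary displacements. Its dual is the infimum of the expected mean complementary energy under uniform boundary tractions. These finite-volume quantities are continuous under G-convergence, so that the homogenized tensor and its inverse are both upper semicontinuous.

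\subsection{Assemblages of coated balls}

Let $R=\theta^{1/d}$. The coated ball is the field $\C$ equal to $A^{\kappa_c,\mu_c}$ in $B_R$ and to $A^{\kappa_m,\mu_m}$ in $B\setminus B_R$.

\begin{definition}
Consider finitely or countably many disjoint balls $B^j=x_j+r_jB\subset Q$, and set $F=Q\setminus\bigcup_jB^j$. The field equal to $\C((x-x_j)/r_j)$ in each $B^j$, and to a constant tensor $A$ in $F$, is called a \emph{packing with filler} $A$. It is called an \emph{assemblage} if $|F|=0$. We denote by $\cG$ the set of constant tensors which are G-limits in $Q$ of assemblages.
\end{definition}

We say that a field is \emph{admissible} if $Q$ is, up to a null set, a countable disjoint union of open sets, on each of which the field is either a rescaled coated ball or a constant obtained from an element of $\cG$ by an orthogonal transformation.

\begin{lemma}\label{lem:G}
The set $\cG$ is the closure of $\{H(\A),\ \A\text{ an assemblage}\}$. It contains $H(\A)$ for every admissible $\A$, every constant G-limit of admissible fields, and the homogenized tensor of every stationary ergodic assemblage of $\R^d$.
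\end{lemma}

\begin{proof}
The set $\cG$ is closed by Theorem~\ref{th:hom}(i). If $\A$ is an assemblage, extended by periodicity, then $\A(N\cdot)$ is an assemblage for odd $N$, hence $H(\A)\in\cG$. These tensors are dense in $\cG$ by Theorem~\ref{th:hom}(iii).

Given an admissible field, we exhaust each set where it is constant by disjoint, suitably oriented cubes. In each cube, we place a sequence of assemblages which G-converges to that constant. By locality, every admissible field is thus a G-limit of assemblages, and the two claims about such fields follow from (iii) and (i).

Finally, consider a stationary ergodic assemblage. The volume fraction of the balls of radius larger than $r$ tends to $0$ as $r\to\infty$. By the ergodic theorem, the balls meeting $NQ$ therefore have radii $o(N)$. We rescale $NQ$ to $Q$, remove the balls crossing $\partial Q$, and refill the gaps using Vitali's theorem. The field is only modified in a shrinking neighbourhood of $\partial Q$, so its G-limit is unchanged.
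\end{proof}

We recall Hashin's result~\cite{Hashin62,HR}. Set $M=\kappa_m+2(d-1)\mu_m/d$ and
$$
\kH=\kappa_m+\frac{\theta\,(\kappa_c-\kappa_m)\,M}{M+(1-\theta)(\kappa_c-\kappa_m)}.
$$
The equilibrium displacement in the coated ball which equals $x$ on $\Sp$ has traction $d\kH\,x$ on $\Sp$. Consequently,
\begin{equation}\label{eq:bulk}
\forall A\in\cG,\qquad A\,\Id=d\kH\,\Id .
\end{equation}

\section{Embedded corrector problem for a coated ball}\label{sec:emb}

\subsection{Presentation of the problem}

Following~\cite{ELSX}, we let $\mathcal A$ be equal to $\C$ in $B$ and to a constant tensor $A^{\kappa,\mu}$ outside $B$. For $\sigma\in\cS$, we consider
\begin{equation}\label{eq:emb}
-\dv\big[\mathcal A\,(\sigma+e(w_\sigma))\big]=0\quad\text{in }\mathcal D'(\R^d)^d,\qquad\nabla w_\sigma\in L^2(\R^d)^{d\times d}.
\end{equation}
For $\sigma\in\cS_0$, the exterior field is, up to a constant, the sum of a term homogeneous of degree $1-d$ and of a multiple of $\nabla\big(x\cdot\sigma x/|x|^{d+2}\big)$. The energy condition of Christensen and Lo amounts to the vanishing of the first term~\cite{CL}. We take this as a definition.

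\begin{definition}\label{def:CL}
The Christensen--Lo modulus $\mCL$ is the number $\mu>0$ such that, for all $\sigma\in\cS_0$, problem~\eqref{eq:emb} has a solution which is a multiple of $\nabla\big(x\cdot\sigma x/|x|^{d+2}\big)$ outside $B$. We set $\ACL=A^{\kH,\mCL}$.
\end{definition}

Lemma~\ref{lem:CL} below confirms that this number exists, is unique and does not depend on $\kappa$.

\subsection{A sequence of self-consistent moduli}

Let $\cN(G)={\rm Tr}(G^2)-(\Tr G)^2$. This is a null Lagrangian, since $\cN(\nabla u)=\dv\big((u\cdot\nabla)u-u\,\dv u\big)$. In particular,
\begin{equation}\label{eq:null}
\int_Q\cN(\nabla u)=|\sigma|^2\qquad\text{if }\sigma\in\cS_0\text{ and }u-\sigma x\in H^1_{\rm per}(Q)^d .
\end{equation}
For $g\in H^{1/2}(\Sp)^d$, with radial component $g_r$ and tangential part $g_T$, we define
\begin{align}
\Lambda(g)&=\min\Big\{\int_Be(u)\cdot\C e(u),\quad u\in H^1(B)^d,\ u|_\Sp=g\Big\},\nonumber\\
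N(g)&=\int_B\cN(\nabla u)=\int_\Sp\big(2g_T\cdot\nabla_sg_r-(d-1)g_r^2-|g_T|^2\big).\label{eq:N}
\end{align}
In~\eqref{eq:N}, $u$ is any extension of $g$ and $\nabla_s$ is the surface gradient. We use the same letters for the associated bilinear forms.

Let $(Y_{lk})_k$ be a real orthonormal basis of the spherical harmonics of degree $l$. Throughout, we write
$$
l'=l+d-2,\qquad n=l+l',
$$
so that $\int_\Sp|\nabla_sY_{lk}|^2=ll'$. The space $L^2(\Sp)^d$ is spanned by the following mutually orthogonal fields: the radial vector $e_r$, the tangential divergence-free fields, and, for $l\ge1$,
$$
W_{lk}=\nabla_sY_{lk}+l\,Y_{lk}\,e_r,\qquad V_{lk}=\nabla_sY_{lk}-l'\,Y_{lk}\,e_r .
$$
By~\eqref{eq:N}, they are eigenvectors of $N$ with respect to the $L^2$ product, with respective eigenvalues $1-d$, $-1$, $l-1$ and $-(l'+1)$. Moreover, $\|W_{lk}\|^2=ln$ and $\|V_{lk}\|^2=l'n$.

For $l\ge2$, we introduce the harmonic functions
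$$
h^+_{lk}=\nu^+_l\,r^lY_{lk},\qquad h^-_{lk}=\nu^-_l\,r^{-l'}Y_{lk},\qquad
\nu_l^+=\big(2l(l-1)n\big)^{-1/2},\quad\nu_l^-=\big(2l'(l'+1)n\big)^{-1/2}.
$$
On $\Sp$, their gradients are $\nu_l^+W_{lk}$ and $\nu_l^-V_{lk}$. Let $E_{lk}$ be the plane they span, and let $E'$ be the $L^2$-orthogonal complement of all these planes in $H^{1/2}(\Sp)^d$.

\begin{lemma}\label{lem:blocks}
The spaces $E'$ and $E_{lk}$, $l\ge2$, are mutually orthogonal for both $\Lambda$ and $N$, and $N\le0$ on $E'$. For $g=z_1\nabla h^+_{lk}+z_2\nabla h^-_{lk}\in E_{lk}$, we have
$$
2N(g)=z\cdot Jz,\qquad\Lambda(g)=z\cdot\Lambda_lz,
$$
where $J={\rm diag}(1,-1)$ and $\Lambda_l$ is a positive definite $2\times2$ matrix independent of $k$.
\end{lemma}

\begin{proof}
The claims on $N$ follow from the above list of eigenvalues. The form $\Lambda$ is $O(d)$-invariant. Each of the families $(W_{lk})_k$ and $(V_{lk})_k$ transforms like $(Y_{lk})_k$. These representations are absolutely irreducible, and inequivalent for different $l$. For $l\ge2$ they do not occur in $E'$ (when $d=3$, the tangential divergence-free fields of degree $l$ have the opposite parity). Schur's lemma gives the block structure. Finally, $\Lambda$ only vanishes on rigid displacements, which belong to $E'$.
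\end{proof}

Since $J$ has signature $(1,1)$, the problem $\Lambda_lz=\mu Jz$ has one positive and one negative eigenvalue. We denote the positive one by $\mu^{(l)}$. Its eigenvector satisfies $z\cdot Jz>0$, and can thus be written $(1,\vartheta_l)$ with $|\vartheta_l|<1$. By simultaneous diagonalization,
\begin{equation}\label{eq:pencil}
\Lambda_l-\mu J\ \text{ is positive definite if }0<\mu<\mu^{(l)},\text{ and positive semidefinite if }\mu=\mu^{(l)} .
\end{equation}
The numbers $\mu^{(l)}$ are self-consistent moduli in the following sense.

\begin{lemma}\label{lem:CL}
Let $\kappa,\mu>0$, $l\ge2$ and $\vartheta\in\R$. The field $\nabla(h^+_{lk}+\vartheta h^-_{lk})$, defined outside $B$, extends to a solution of $\dv(\mathcal A\,e(u))=0$ in $\R^d$ if and only if $\mu=\mu^{(l)}$ and $\vartheta=\vartheta_l$. In particular, $\mCL=\mu^{(2)}$.
\end{lemma}

\begin{proof}
Let $h=h^+_{lk}+\vartheta h^-_{lk}$ and $g=\nabla h|_\Sp$. As $h$ is harmonic, the exterior stress is $2\mu\nabla^2h$, which is divergence-free. The exterior traction is
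$$
2\mu\,\partial_r\nabla h=2\mu\big((l-1)\nabla h^+_{lk}-(l'+1)\vartheta\,\nabla h^-_{lk}\big),
$$
and its integral against any $g'$ equals $2\mu N(g,g')$. The continuity of the traction therefore reads $\Lambda(g,\cdot)=2\mu N(g,\cdot)$, which is the above eigenvalue problem. For the last claim, note that the fields $\nabla h^+_{2k}$ span $\{\sigma x,\ \sigma\in\cS_0\}$.
\end{proof}

The next result is the step where the two-phase structure of the ball is essential.

\begin{proposition}\label{prop:order}
For all $l\ge3$, we have
$$
\mu_m<\mu^{(l)}<\mCL<\mu_c\quad\text{if }\mu_c>\mu_m,\qquad\qquad
\mu_c<\mCL<\mu^{(l)}<\mu_m\quad\text{if }\mu_c<\mu_m .
$$
In addition, $\vartheta_2\ne0$ and $\sup_{l\ge2}|\vartheta_l|<1$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:order}}\label{sec:order}

By homogeneity, we may assume that $\mu_m=1$. For an isotropic material, the ratio $\mu/(\kappa+2(d-1)\mu/d)$ belongs to $(0,1)$ if $d=2$ and to $(0,3/4)$ if $d=3$. We denote it by $q$ in the coating and by $q_c$ in the core. We set
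$$
a_l=\frac{2(l-1)(lq+l')}{n},\qquad b_l=\frac{2(l'+1)(l'q+l)}{n},\qquad c_l=\frac{2(1-q)\sqrt{l(l-1)l'(l'+1)}}{n}.
$$
Let $D=1/(\mu_c-1)$ and let $s$ be its sign. Thus either $s=1$ and $D>0$, or $s=-1$ and $D<-1$. We also set
\begin{gather*}
\alpha_l=s\big((n-2)D+a_l\big),\qquad\beta_l=s\big((n+2)D+b_l\big),\\
\eta_l=\frac{2(l'+1)(l'q_c+l)}{n(n+2)},\qquad\omega_l=\frac{s\,D(D+1)}{D+1-\eta_l},
\end{gather*}
and we write $n_2=d+2$ for the value of $n$ when $l=2$. The proof of the following lemma is postponed until Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:elem}
For all $l\ge2$, we have $0<\eta_l<1$ and $\alpha_l,\beta_l,\omega_l>0$. Furthermore,
\begin{itemize}
\item[(a)] $\alpha_l-\alpha_2=\beta_l-\beta_2=:\delta_l\ge0$, and $2(n-2)\,\delta_l\ge(n-n_2)(\beta_2-\alpha_2)$;
\item[(b)] $\alpha_l\beta_l-c_l^2\ge\alpha_2\beta_2-c_2^2\ge0$;
\item[(c)] $\alpha_l\,\omega_l\ge\alpha_2\,\omega_2$.
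\end{itemize}
\end{lemma}

\noindent\textbf{Step 1: computation of $\Lambda_l$.}
By symmetry, the equilibrium displacement with trace in $E_{lk}$ has the form $u=z_1(r)\nabla h^+_{lk}+z_2(r)\nabla h^-_{lk}$. In the coating, the energy density is
\begin{equation}\label{eq:divcurl}
e(u)\cdot\C e(u)=q^{-1}(\dv u)^2+\tfrac12|\nabla u-(\nabla u)^T|^2+2\cN(\nabla u).
\end{equation}
In the core, it is $\mu_c$ times the same expression with $q_c$ in place of $q$. With $p_1=\nu_l^+r^{l-1}z_1'$ and $p_2=\nu_l^-r^{-l'-1}z_2'$, we have
$$
\dv u=(lp_1-l'p_2)\,Y_{lk},\qquad\tfrac12|\nabla u-(\nabla u)^T|^2=(p_1+p_2)^2\,|\nabla_sY_{lk}|^2 .
$$
The integral over $\partial B_r$ of the first two terms of~\eqref{eq:divcurl} is hence
$$
r^{d-1}\big[q^{-1}(lp_1-l'p_2)^2+ll'(p_1+p_2)^2\big]=z'\cdot K(r)^{-1}z',\qquad
K(r)=\begin{pmatrix}a_l\,r^{1-n}&c_l\,r\\c_l\,r&b_l\,r^{n+1}\end{pmatrix}.
$$
We denote by $K_c$ the same matrix with $q_c$ in place of $q$. By scaling, $2\int_{B_r}\cN(\nabla u)=z(r)\cdot J_rz(r)$ with $J_r={\rm diag}(r^{n-2},-r^{-n-2})$. The total energy is therefore
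$$
\mu_c\int_0^Rz'\cdot K_c^{-1}z'\,dr+\int_R^1z'\cdot K^{-1}z'\,dr+(\mu_c-1)\,z(R)\cdot J_Rz(R)+z(1)\cdot Jz(1).
$$
At equilibrium, the vectors $\pi^c=\mu_cK_c^{-1}z'$ and $\pi=K^{-1}z'$ are constant in the core and in the coating respectively, and
\begin{equation}\label{eq:trans}
\pi=\pi^c+(\mu_c-1)J_Rz(R),\qquad\Lambda_lz(1)=\pi+Jz(1).
\end{equation}
The solutions in the core with $\pi_1^c=0$ and $z_2(0)=0$ are combinations of the polynomial fields $\nabla h^+_{lk}$, $r^2\nabla h^+_{lk}$ and $r^{n+2}\nabla h^-_{lk}$, and they reach any prescribed value $z(R)$. They are thus the finite-energy solutions. They satisfy $\mu_cz_2(R)=\eta_lR^{n+2}\pi_2^c$, and the first relation in~\eqref{eq:trans} becomes
$$
z(R)={\rm diag}\big(DR^{2-n},\ (s\omega_l-D)R^{n+2}\big)\,\pi .
$$
Let $t=-\ln R>0$ and $I(x)=\int_0^te^{x\tau}d\tau$, and set
$$
P_l=\alpha_l\,I(n-2),\qquad T_l=\beta_l\,I(-n-2).
$$
Integrating $z'=K\pi$ over $(R,1)$, we obtain $z(1)=C_l\pi$ with
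$$
C_l=\begin{pmatrix}D+sP_l&c_l\,I(-2)\\c_l\,I(-2)&-D+s(T_l+\omega_lR^{n+2})\end{pmatrix}.
$$
Since $z(1)$ is arbitrary, $C_l$ is invertible, and $\Lambda_l=J+C_l^{-1}$.

\medskip
\noindent\textbf{Step 2: the self-consistent equation.}
We look for an eigenvalue of the form $\mu=1+1/(D+s\xi)$. The equation $\Lambda_lz=\mu Jz$ then reads $C_lJz=(D+s\xi)z$. It has a nonzero solution if and only if
\begin{equation}\label{eq:f}
f_l(\xi):=(P_l-\xi)\big(T_l+\omega_lR^{n+2}+\xi\big)-c_l^2\,I(-2)^2=0 .
\end{equation}
Let $\Pi_l=P_lT_l-c_l^2I(-2)^2$. We have
$$
\Pi_l=(\alpha_l\beta_l-c_l^2)\,I(-2)^2+\alpha_l\beta_l\int_0^t\!\!\int_0^te^{-2(\tau+\tau')}\big(\cosh(n(\tau-\tau'))-1\big)\,d\tau\,d\tau',
$$
so that Lemma~\ref{lem:elem}(a) and (b) give
\begin{equation}\label{eq:Pi}
\Pi_l\ge\Pi_2>0 .
\end{equation}
Hence $f_l(0)>0>f_l(P_l)$, and the concave quadratic function $f_l$ has a unique positive root $\xi_l$, with $\xi_l<P_l$. The corresponding eigenvalue lies strictly between $1$ and $\mu_c$. In particular it is positive, so that
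\begin{equation}\label{eq:mul}
\mu^{(l)}=1+\frac1{D+s\xi_l},\qquad\vartheta_l=\frac{s\,c_l\,I(-2)}{T_l+\omega_lR^{n+2}+\xi_l}\ne0 .
\end{equation}
The inequality $f_l(\xi_l)<f_l(0)$ shows that the last denominator exceeds $P_l\ge\alpha_2I(n-2)$, which grows exponentially with $l$. Since $c_l\le n$, we get $\vartheta_l\to0$, and thus $\sup_l|\vartheta_l|<1$.

\medskip
\noindent\textbf{Step 3: comparison of the roots.}
Let $l\ge3$ and $\xi=\xi_2$. In view of~\eqref{eq:mul}, it remains to show that $\xi_l>\xi$, that is, $f_l(\xi)>0$.

Set $\widetilde\omega=\alpha_2\omega_2/\alpha_l$. By Lemma~\ref{lem:elem}, $\widetilde\omega\le\omega_l$ and $\widetilde\omega\le\omega_2$. Since $P_l\ge P_2>\xi$, replacing $\omega_l$ by $\widetilde\omega$ in~\eqref{eq:f} does not increase $f_l(\xi)$. With $S_l=P_l-T_l$, we thus have
\begin{equation}\label{eq:fl}
f_l(\xi)\ge\Pi_l+\xi S_l-\xi^2+\widetilde\omega R^{n+2}P_l-\xi\,\widetilde\omega R^{n+2}.
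\end{equation}
Let $\lambda=I(2-n)/I(2-n_2)$. This is the mean of $e^{-(n-n_2)\tau}$ for a decreasing probability density on $(0,t)$. Therefore
\begin{equation}\label{eq:lambda}
R^{n-n_2}\le\lambda<1,\qquad1-\lambda\le(n-n_2)\,t/2 .
\end{equation}
Using $R^{n+2}I(n-2)=R^4I(2-n)$, we find
$$
\widetilde\omega R^{n+2}P_l=\lambda\,\omega_2R^{n_2+2}P_2,\qquad\widetilde\omega R^{n+2}\le\lambda\,\omega_2R^{n_2+2}.
$$
We subtract $\lambda f_2(\xi)=0$ from~\eqref{eq:fl}. Using these two relations, \eqref{eq:Pi} and $\xi<P_2$, we obtain
\begin{equation}\label{eq:fl2}
f_l(\xi)\ge\xi\big[S_l-\lambda S_2-(1-\lambda)\xi\big]>\xi\big[S_l-S_2-(1-\lambda)T_2\big].
\end{equation}
On the other hand, by Lemma~\ref{lem:elem}(a) and the bound $e^{-2\tau}\sinh(n\tau)\ge(n-2)\tau$,
\begin{align*}
S_l-S_2&=\int_0^te^{-2\tau}\Big[2\delta_l\sinh(n\tau)+\alpha_2\big(e^{n\tau}-e^{n_2\tau}\big)+\beta_2\big(e^{-n_2\tau}-e^{-n\tau}\big)\Big]d\tau\\
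&\ge\big[2(n-2)\delta_l+(n-n_2)\alpha_2\big]\,\frac{t^2}2\ \ge\ (n-n_2)\,\beta_2\,\frac{t^2}2 .
\end{align*}
Since $T_2\le\beta_2t$, it follows from~\eqref{eq:lambda} that the last bracket in~\eqref{eq:fl2} is nonnegative. Hence $f_l(\xi)>0$, and Proposition~\ref{prop:order} is proved.\qed

\section{Effective shear modulus of assemblages}\label{sec:main}

We can now state our main results. They hold for $d\in\{2,3\}$, all $\theta\in(0,1)$, and all positive moduli with $\mu_c\ne\mu_m$. No ordering of the bulk moduli is required.

\begin{proposition}\label{prop:bound}
Let $\A$ be a packing with filler $A^{\kappa,\mu}$, and let $\sigma\in\cS_0$.
\begin{itemize}
\item[(i)] If $\mu_c>\mu_m$ and $\mu\le\mCL$, then $\sigma\cdot H(\A)\sigma\le2\mCL|\sigma|^2$.
\item[(ii)] If $\mu_c<\mu_m$ and $\mu\ge\mCL$, then $\sigma\cdot H(\A)\sigma\ge2\mCL|\sigma|^2$.
\end{itemize}
In particular, every $A\in\cG$ satisfies $A\le\ACL$ if $\mu_c>\mu_m$, and $A\ge\ACL$ if $\mu_c<\mu_m$.
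\end{proposition}

\begin{proposition}\label{prop:range}
The set $\mathcal I=\{\mu>0,\ A^{\kH,\mu}\in\cG\}$ is a compact interval of positive length. The modulus $\mCL$ is its maximum if $\mu_c>\mu_m$, and its minimum if $\mu_c<\mu_m$. The shear moduli of the stationary ergodic assemblages with $O(d)$-invariant law form a dense subset of $\mathcal I$.
\end{proposition}

By Proposition~\ref{prop:order}, the coating material is itself an allowed filler in Proposition~\ref{prop:bound}. Thus $\mCL$ is also the optimal bound over all suspensions of balls which remain disjoint when each is dilated about its center by the factor $1/R$. This is the geometric setting of the security-sphere bounds~\cite{KRM}.

\subsection{Proof of Proposition~\ref{prop:bound}}\label{sec:bound}

For a displacement $u$ on $Q$, we denote by $g_j(y)=r_j^{-1}u(x_j+r_jy)$, $y\in\Sp$, its rescaled traces. Along with (i) and (ii), we prove the following property, which is needed later.
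\begin{itemize}
\item[(E)] In case of equality, each trace $g_j$ of the minimizer in~\eqref{eq:cell} is the sum of a constant and of a linear combination of the fields $\nabla(h^+_{2k}+\vartheta_2h^-_{2k})$.
\end{itemize}

\noindent\textbf{Step 1: soft cores.}
Let $u$ be the minimizer in~\eqref{eq:cell}. By~\eqref{eq:null},
$$
\sigma\cdot H(\A)\sigma-2\mCL|\sigma|^2=\sum_jr_j^d\,(\Lambda-2\mCL N)(g_j)+\int_F\big[e(u)\cdot A^{\kappa,\mu}e(u)-2\mCL\,\cN(\nabla u)\big].
$$
The last integrand equals
$$
2(\mu-\mCL)\,|{\rm dev}\,e(u)|^2+\Big(\kappa+\frac{2(d-1)}d\mCL\Big)(\dv u)^2+\frac{\mCL}2\,|\nabla u-(\nabla u)^T|^2\ \ge0 .
$$
The form $\Lambda-2\mCL N$ is nonnegative on $E'$ by Lemma~\ref{lem:blocks}. By~\eqref{eq:pencil} and Proposition~\ref{prop:order}, it is nonnegative on $E_{2k}$ and positive definite on $E_{lk}$ for $l\ge3$. This proves (ii).

On $E'$, this form only vanishes when $\Lambda=N=0$, that is, on constants. On $E_{2k}$, it only vanishes on the line spanned by $(1,\vartheta_2)$. This proves (E).

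\medskip
\noindent\textbf{Step 2: superposition of embedded correctors.}
For stiff cores, we need a trial field. We construct one which is given on each sphere by the self-consistent fields of Lemma~\ref{lem:CL}. For $l\ge2$, we extend $h^-_{lk}$ inside $B$ by setting
$$
O_{lk}=\nu_l^-\Big(1+\frac n2(1-r^2)\Big)r^lY_{lk}\quad\text{for }r<1,\qquad O_{lk}=h^-_{lk}\quad\text{for }r\ge1 .
$$
This function is of class $C^1$, and $\Delta O_{lk}=-n(n+2)\,\nu_l^-r^lY_{lk}\,\mathbf 1_B$. These Laplacians have zero mean and are orthogonal in $L^2(\R^d)$. The Hessians are then orthogonal as well, and
$$
\|\nabla^2O_{lk}\|_{L^2(\R^d)}^2=\|\Delta O_{lk}\|_{L^2(\R^d)}^2=\frac{n(n+2)}{2l'(l'+1)}\le2 .
$$
Since $O_{lk}$ and $\nabla O_{lk}$ have zero mean on $B$, any series in the $O_{lk}$ with square-summable coefficients converges in $H^2(B)$.

Let $\mathcal Z$ be the Hilbert space of real families $z=(z_{jlk})$, $l\ge2$, with norm $\|z\|^2=\sum r_j^dz_{jlk}^2$. Given $z^-\in\mathcal Z$, let $\psi=\frac12x\cdot\sigma x+\varphi$, where $\varphi\in H^2_{\rm per}(Q)$ solves
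$$
\Delta\varphi=\sum_{j,l,k}z^-_{jlk}\,(\Delta O_{lk})\Big(\frac{x-x_j}{r_j}\Big).
$$
For each $j$, the function $r_j^{-2}\psi(x_j+r_jy)-\sum_{l,k}z^-_{jlk}O_{lk}(y)$ is harmonic in $B$ and belongs to $H^2(B)$. It is therefore the sum of an affine function and of a series $\sum_{l,k}z^+_{jlk}h^+_{lk}$. The fields $\sqrt2\,\nabla^2h^+_{lk}$ are orthonormal in $L^2(B)$, hence $z^+\in\mathcal Z$. We can write $z^+=Lz^-+z^\sigma$, where $L$ is linear and $z^\sigma\in\mathcal Z$ depends linearly on $\sigma$. The rescaled traces of $\nabla\psi$ are
\begin{equation}\label{eq:gj}
g_j=\text{constant}+\sum_{l,k}\big(z^+_{jlk}\nabla h^+_{lk}+z^-_{jlk}\nabla h^-_{lk}\big).
\end{equation}
Since $\Delta\psi=0$ almost everywhere in $F$, we have $\cN(\nabla^2\psi)=|\nabla^2\psi|^2$ there. We deduce from~\eqref{eq:null} and Lemma~\ref{lem:blocks} that
\begin{equation}\label{eq:balance}
2|\sigma|^2=\|z^+\|^2-\|z^-\|^2+2\int_F|\nabla^2\psi|^2 .
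\end{equation}
Taking $\sigma=0$ shows that $\|L\|\le1$, whatever the packing. As $\sup_l|\vartheta_l|<1$, Banach's fixed point theorem provides, for any $\sigma\in\cS_0$, a family $z^-\in\mathcal Z$ such that
\begin{equation}\label{eq:fixed}
\forall j,l,k,\qquad z^-_{jlk}=\vartheta_l\,z^+_{jlk}.
\end{equation}

\noindent\textbf{Step 3: stiff cores.}
Let $\psi$ correspond to~\eqref{eq:fixed}. Let $u=\nabla\psi+\sum_jv_j$, where $v_j\in H^1_0(B^j)^d$ minimizes the elastic energy of $u$ in $B^j$. Korn's inequality in $H^1_0$ gives $\|\nabla v_j\|_{L^2}\le C\|\nabla^2\psi\|_{L^2(B^j)}$ with $C$ independent of $j$. The series thus converges in $H^1_0(Q)^d$, and $u$ is a competitor in~\eqref{eq:cell}. By~\eqref{eq:gj} and~\eqref{eq:fixed},
$$
\int_Qe(u)\cdot\A e(u)=\sum_{j,l,k}r_j^d\,\mu^{(l)}\,(1-\vartheta_l^2)\,(z^+_{jlk})^2+2\mu\int_F|\nabla^2\psi|^2 .
$$
We have $\mu\le\mCL$ by assumption and $\mu^{(l)}\le\mCL$ by Proposition~\ref{prop:order}. In view of~\eqref{eq:balance}, the right-hand side is at most $2\mCL|\sigma|^2$, which proves (i). In case of equality, $u$ is the minimizer and $z^\pm_{jlk}=0$ for $l\ge3$, which is (E).

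The statement on $\cG$ follows from Lemma~\ref{lem:G} and~\eqref{eq:bulk}.\qed

\subsection{A periodic array in the self-consistent medium}

For $0<\rho<1/8$ and $A\in\cM$, we denote by $H_\rho(A)$ the homogenized tensor of the packing made of the single ball $B_\rho$, with filler $A$. When $A=\ACL$, we denote this packing by $\A_\rho$, and the minimizer in~\eqref{eq:cell} by $u_{\rho,\sigma}$.

\begin{lemma}\label{lem:dilute}
There exist $c,C>0$ such that, for all sufficiently small $\rho$ and all $\sigma\in\cS$,
\begin{equation}\label{eq:dilute}
|H_\rho(\ACL)-\ACL|\le C\rho^{d+2},\qquad\int_{B_\rho}e(u_{\rho,\sigma})\cdot\A_\rho\,e(u_{\rho,\sigma})\ge c\,\rho^d|\sigma|^2 .
\end{equation}
In addition, $\sigma\cdot H_\rho(\ACL)\sigma\ne2\mCL|\sigma|^2$ for every nonzero $\sigma\in\cS_0$.
\end{lemma}

\begin{proof}
Consider~\eqref{eq:emb} with exterior tensor $\ACL$. By Hashin's result, we can take $w_\Id=0$ outside $B$. Together with Lemma~\ref{lem:CL}, this defines $w_\sigma$ linearly in $\sigma\in\cS$, and $w_\sigma$ is homogeneous of degree $-d-1$ outside $B$.

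Let $\zeta\in C_0^\infty(Q)$ be equal to $1$ on $B_{1/3}$. Set
$$
v=\zeta\,\rho\,w_\sigma(\cdot/\rho),\qquad\Sigma=\A_\rho(\sigma+e(v))-\ACL\sigma .
$$
The field $\Sigma$ is divergence-free in $B_{1/3}$ and bounded by $C\rho^{d+2}|\sigma|$ outside $B_{1/4}$. Choosing $\widetilde\zeta\in C_0^\infty(B_{1/3})$ equal to $1$ on $B_{1/4}$, we get, for all $\phi\in H^1(Q)^d$,
$$
\Big|\int_Q\Sigma\cdot e(\phi)\Big|=\Big|\int_Q\Sigma\cdot e\big((1-\widetilde\zeta)\phi\big)\Big|\le C\rho^{d+2}|\sigma|\,\|\phi\|_{H^1(Q)} .
$$
Taking $\phi$ periodic and using Korn's inequality, we obtain
\begin{equation}\label{eq:approx}
\|e(u_{\rho,\sigma})-\sigma-e(v)\|_{L^2(Q)}\le C\rho^{d+2}|\sigma| .
\end{equation}
Taking $\phi$ affine, we obtain $|\int_Q\Sigma|\le C\rho^{d+2}|\sigma|$. Since $H_\rho(\ACL)\sigma=\int_Q\A_\rho e(u_{\rho,\sigma})$, the first estimate in~\eqref{eq:dilute} follows.

Suppose that $\sigma+e(w_\sigma)$ vanishes in $B$. Then $\sigma x+w_\sigma$ solves the Lam\'e system with constant tensor $\ACL$ in all of $\R^d$. By analyticity its strain vanishes everywhere, so $\sigma=0$. Hence $\int_B|\sigma+e(w_\sigma)|^2\ge c|\sigma|^2$. The second estimate in~\eqref{eq:dilute} follows by scaling and~\eqref{eq:approx}.

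Finally, assume that $\sigma\in\cS_0$ satisfies $\sigma\cdot H_\rho(\ACL)\sigma=2\mCL|\sigma|^2$. We extend $u=u_{\rho,\sigma}$ to $\R^d$ so that $u-\sigma x$ is periodic. By property (E), there is $\sigma'\in\cS_0$ such that $u$ agrees on $\partial B_\rho$, and hence in $B_\rho$, with
$$
\widetilde u(x)=\text{constant}+\sigma'x+\rho\,w_{\sigma'}(x/\rho).
$$
As it vanishes in $B_\rho$, the difference $u-\widetilde u$ solves the Lam\'e system with constant tensor $\ACL$ in the connected open set $\R^d\setminus\bigcup_{p\in\Z^d\setminus\{0\}}(p+\overline{B_\rho})$. By analyticity, it vanishes in this set. Outside the balls, $e(\widetilde u)$ is thus periodic. It tends to $\sigma'$ at infinity, and is therefore constant there. Since $\vartheta_2\ne0$, this forces $\sigma'=0$. Then $u$ is constant outside the balls, and $\sigma=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:range}}

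\noindent\textbf{Step 1: the tensor $\ACL$ belongs to $\cG$.}
This step is a variant of the constructions of~\cite{Milton85,Avellaneda}. For $A\in\cM$, let $\ell(A)$ be the smallest $\ell\ge1$ such that $\ell^{-1}\ACL\le A\le\ell\ACL$. Let $A$ minimize this function over the compact set $\cG$, and suppose that $\ell=\ell(A)>1$. By Lemma~\ref{lem:G}, $H_\rho(A)\in\cG$.

Write $H^0=H_\rho(\ACL)$. We use $u_{\rho,\sigma}$ as a trial displacement for $H_\rho(A)$. Its energy in the filler is multiplied by at most $\ell$, and its energy in $B_\rho$ is unchanged. By~\eqref{eq:dilute},
$$
\sigma\cdot H_\rho(A)\sigma\le\ell\;\sigma\cdot H^0\sigma-(\ell-1)\,c\rho^d|\sigma|^2 .
$$
Likewise, we use the stress $\A_\rho e(u_{\rho,\sigma})$, whose mean is $\tau=H^0\sigma$, in the complementary energy principle. This gives
$$
\tau\cdot H_\rho(A)^{-1}\tau\le\ell\;\tau\cdot(H^0)^{-1}\tau-(\ell-1)\,c\rho^d|\sigma|^2 .
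$$
Since $H^0=\ACL+O(\rho^{d+2})$, we deduce that $\ell(H_\rho(A))<\ell$ for small $\rho$. This contradicts minimality. Hence $\ACL\in\cG$.

The set $\mathcal I$ is compact. By Proposition~\ref{prop:bound}, $\mCL$ is its maximum if $\mu_c>\mu_m$ and its minimum otherwise.

\medskip
\noindent\textbf{Step 2: the set $\mathcal I$ is an interval of positive length.}
Assume that $\mu_c>\mu_m$; in the other case, the inequalities in this paragraph are reversed. By Step~1 and Lemma~\ref{lem:G}, the tensor $A'=H_\rho(\ACL)$ belongs to $\cG$. By Proposition~\ref{prop:bound}, Lemma~\ref{lem:dilute} and~\eqref{eq:bulk}, we have $A'\le A^{\kH,\mu'}$ for some $\mu'<\mCL$. Consider a Poisson--Voronoi tessellation of $\R^d$, and give each cell an independent orthonormal frame, distributed according to the Haar measure of $O(d)$. Placing $A'$ in each cell, in the frame of that cell, defines a random polycrystal. By Theorem~\ref{th:hom}(ii), its homogenized tensor is isotropic and at most $A^{\kH,\mu'}$. By Lemma~\ref{lem:G}, it belongs to $\cG$. Thus $\mathcal I\ne\{\mCL\}$.

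Next, let $\mu_-<\mu_+$ be two elements of $\mathcal I$. Fill the Voronoi cells independently with $A^{\kH,\mu_-}$ or $A^{\kH,\mu_+}$, each with probability $1/2$. The homogenized tensor is isotropic and belongs to $\cG$. The harmonic and arithmetic mean bounds place its shear modulus strictly between $\mu_-$ and $\mu_+$. The compact set $\mathcal I$ therefore has no gaps, and is an interval.

\medskip
\noindent\textbf{Step 3: statistically isotropic assemblages.}
Their shear moduli belong to $\mathcal I$ by Lemma~\ref{lem:G} and~\eqref{eq:bulk}. Conversely, let $\mu\in\mathcal I$ and $0<\delta<\mu$. By the same two results, there is an assemblage $\A$ of $Q$ such that
$$
A^{\kH,\mu-\delta}\le H(\A)\le A^{\kH,\mu+\delta}.
$$
Take the tessellation with random frames of Step~2, with the origin of each frame at the nucleus of its cell. In that frame, decompose the cell into its maximal dyadic cubes of side at most $2^{-N}$, and place a rescaled copy of $\A$ in each cube. This is a stationary ergodic assemblage with $O(d)$-invariant law. As $N\to\infty$, it G-converges to the polycrystal built from $H(\A)$, whose effective shear modulus lies in $[\mu-\delta,\mu+\delta]$. We conclude by Theorem~\ref{th:hom}(iii), since $\delta$ is arbitrary.\qed

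\appendix

\section{Proof of Lemma~\ref{lem:elem}}\label{sec:app}

\noindent\textbf{Positivity.} If $d=2$, then $\eta_l=(1+q_c)/2$. If $d=3$, then
\begin{equation}\label{eq:eta}
\eta_l=\frac{2l(l+2)+2q_c(l+1)(l+2)}{(2l+1)(2l+3)},\qquad
1-\eta_l=\frac{l(l-1)+(3-4q_c)(l+1)(l+2)}{2(2l+1)(2l+3)} .
\end{equation}
In both cases $0<\eta_l<1$, and hence $\omega_l>0$. The same formulas with $q$ in place of $q_c$ give $0<b_l<n+2$. We also have $0<a_l<2(l-1)\le n-2$. Since $D>0$ or $D<-1$, it follows that $\alpha_l,\beta_l>0$.

\medskip
\noindent\textbf{Proof of (a).} Let $\gamma=s(2D+1+q)$. We have $\gamma\ge1+q$ if $s=1$, and $\gamma\ge1-q$ if $s=-1$. A direct computation gives
\begin{equation}\label{eq:sumdiff}
\beta_l-\alpha_l=2\gamma+2s(d-2)q\le3\gamma,\qquad\alpha_l+\beta_l=n\gamma-\frac{s\,d(d-2)(1-q)}n .
\end{equation}
The difference does not depend on $l$, so that $\delta_l$ is well defined. For $l\ge3$,
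\begin{equation}\label{eq:delta}
2\delta_l=(n-n_2)\Big(\gamma+\frac{s\,d(d-2)(1-q)}{n\,n_2}\Big)\ge\frac{32}{35}\,(n-n_2)\,\gamma,
\end{equation}
because $nn_2\ge35$ when $d=3$. As $n-2\ge4$, we get $2(n-2)\delta_l\ge3(n-n_2)\gamma$, which proves (a).

\medskip
\noindent\textbf{Proof of (b).} We have $4c_l^2=(1-q)^2\big(n^2-(d-2)^2\big)(n^2-d^2)/n^2$. When this is combined with~\eqref{eq:sumdiff}, the terms in $n^{-2}$ cancel, and
$$
4(\alpha_l\beta_l-c_l^2)=\big(\gamma^2-(1-q)^2\big)\,n^2+\text{a constant independent of }l .
$$
This is nondecreasing in $l$. Moreover, for fixed $s$, the quantity $\alpha_2\beta_2-c_2^2$ increases with $|D|$. It equals $4(d+1)q\ge0$ at $D=0$, and $(d-2)\big(d-2(d-1)q\big)\ge0$ at $D=-1$.

\medskip
\noindent\textbf{Proof of (c) when $s=1$.} We write
$$
\alpha_l\,\omega_l=D(D+1)\,\Big(D+\frac{a_l}{n-2}\Big)\Big(\frac D{n-2}+\frac{1-\eta_l}{n-2}\Big)^{-1}.
$$
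The ratio $a_l/(n-2)$ equals $(1+q)/2$ if $d=2$, and $2\big(l^2-1+ql(l-1)\big)/(4l^2-1)$ if $d=3$. It is nondecreasing in $l$. It thus suffices to show that $(1-\eta_l)/(n-2)$ is maximal at $l=2$. This is clear if $d=2$. If $d=3$, let $m_l=(2l-1)(2l+1)(2l+3)$. The sequence $(l+1)(l+2)/m_l$ is decreasing, and
$$
2m_l-105\,l(l-1)=(l-2)(l-3)(16l-1)\ge0
$$
shows that $l(l-1)/m_l$ is maximal at $l=2$. The claim follows from~\eqref{eq:eta}.

\medskip
\noindent\textbf{Proof of (c) when $s=-1$.} Here $\omega_l=|D|(|D|-1)/(|D|-1+\eta_l)$. If $d=2$, then $\omega_l=\omega_2$ and we use (a). Let $d=3$ and $l\ge3$. In the expression~\eqref{eq:eta} of $\eta_l$, the coefficient of $q_c$ decreases with $l$. The other term is less than $1/2$, and equals $16/35$ at $l=2$. Hence $\eta_l\le\frac{35}{32}\eta_2$, and $\omega_l\ge\frac{32}{35}\omega_2$.

On the other hand, $\alpha_l\ge\alpha_3$ by the equality in~\eqref{eq:delta}. Since $\alpha_3=5|D|-(16+12q)/7$ and $\alpha_2=3|D|-(6+4q)/5$, with $|D|>1$ and $q<3/4$, we have
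$$
32\,\alpha_3-35\,\alpha_2\ge\frac{167-188q}7>0 .
$$
Therefore $\alpha_l\ge\frac{35}{32}\alpha_2$, and (c) follows.\qed

\begin{thebibliography}{99}

\bibitem{Allaire} G.~Allaire. \emph{Shape Optimization by the Homogenization Method}. Springer, 2002.

\bibitem{Avellaneda} M.~Avellaneda. Iterated homogenization, differential effective medium theory and applications. \emph{Comm. Pure Appl. Math.}, 40:527--554, 1987.

\bibitem{BSZ} M.~Bornert, C.~Stolz and A.~Zaoui. Morphologically representative pattern-based bounding in elasticity. \emph{J. Mech. Phys. Solids}, 44:307--331, 1996.

\bibitem{CELSX} E.~Canc\`es, V.~Ehrlacher, F.~Legoll, B.~Stamm and S.~Xiang. An embedded corrector problem for homogenization. Part I: Theory. \emph{Multiscale Model. Simul.}, 18:1179--1209, 2020.

\bibitem{Christensen} R.~M. Christensen. \emph{Mechanics of Composite Materials}. Wiley, 1979.

\bibitem{CL} R.~M. Christensen and K.~H. Lo. Solutions for effective shear properties in three phase sphere and cylinder models. \emph{J. Mech. Phys. Solids}, 27:315--330, 1979. Erratum, 34:639, 1986.

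\bibitem{Cordes} H.~O. Cordes. \"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen. \emph{Math. Ann.}, 131:278--312, 1956.

\bibitem{ELSX} V.~Ehrlacher, F.~Legoll, B.~Stamm and S.~Xiang. Embedded corrector problems for homogenization in linear elasticity. arXiv preprint, July 2023.

\bibitem{Hashin62} Z.~Hashin. The elastic moduli of heterogeneous materials. \emph{J. Appl. Mech.}, 29:143--150, 1962.

\bibitem{Hashin83} Z.~Hashin. Analysis of composite materials: a survey. \emph{J. Appl. Mech.}, 50:481--505, 1983.

\bibitem{HR} Z.~Hashin and B.~W. Rosen. The elastic moduli of fiber-reinforced materials. \emph{J. Appl. Mech.}, 31:223--232, 1964.

\bibitem{HS} Z.~Hashin and S.~Shtrikman. A variational approach to the theory of the elastic behaviour of multiphase materials. \emph{J. Mech. Phys. Solids}, 11:127--140, 1963.

\bibitem{HSZ} E.~Herv\'e, C.~Stolz and A.~Zaoui. \`A propos de l'assemblage des sph\`eres composites de Hashin. \emph{C. R. Acad. Sci. Paris, S\'er. II}, 313:857--862, 1991.

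\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.

\bibitem{KRM} J.~B. Keller, L.~A. Rubenfeld and J.~E. Molyneux. Extremum principles for slow viscous flows with applications to suspensions. \emph{J. Fluid Mech.}, 30:97--125, 1967.

\bibitem{Milton85} G.~W. Milton. The coherent potential approximation is a realizable effective medium scheme. \emph{Comm. Math. Phys.}, 99:463--500, 1985.

\bibitem{Milton} G.~W. Milton. \emph{The Theory of Composites}. Cambridge University Press, 2002.

\bibitem{Smith} J.~C. Smith. Correction and extension of van der Poel's method for calculating the shear modulus of a particulate composite. \emph{J. Res. Nat. Bur. Standards}, 78A:355--361, 1974.

\bibitem{Tartar} L.~Tartar. Estimations fines des coefficients homog\'en\'eis\'es. In \emph{Ennio De Giorgi Colloquium}, pages 168--187. Pitman, 1985.

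\end{thebibliography}

\end{document}
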